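\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tr}{^{\top}}
\newcommand{\st}{^{\star}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Wis}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\trace}{\mathrm{tr}}

\title{Trust Region Problems with Several Constraints\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a quadratic function over an ellipsoid subject to $k$ further quadratic constraints, none of them assumed convex. For $k=0$, Hazan and Koren found an $\eps$-approximate solution in time $\tO(N/\sqrt{\eps})$, where $N$ is the number of non-zero input entries. We give an algorithm that is linear in $N$ for every fixed $k$, although semidefinite relaxations are no longer exact. It uses $\tO(\eps^{-(k+1)/2})$ matrix-vector products, and we prove that every randomized algorithm needs $\Omega(\eps^{-(k+1)/2})$ of them. In particular, the Celis--Dennis--Tapia problem has matrix-vector complexity $\tilde\Theta(1/\eps)$. If the further constraints are linear or spherical, time $\tO(N/\sqrt{\eps})$ still suffices.
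\end{abstract}

\section{Introduction}

A trust region step maximizes a quadratic model over an ellipsoid. When the underlying problem has constraints of its own, the step has to respect a few more, which leads to
\begin{align} \label{eq:problem}
\begin{array}{ll}
\text{maximize} \quad & q_0(x) \\
\text{subject to} \quad & q_i(x) \ge 0 \quad (i=1,\dots,k), \qquad \norm{x}_M^2 \le 1 ~,
\end{array}
\end{align}
where $q_i(x) = x\tr A_i x + 2b_i\tr x + c_i$, the $A_i \in \reals^{n\times n}$ are arbitrary symmetric matrices, and $\norm{x}_M^2 = x\tr M x$ with $M$ positive definite. The case $k=0$ is the trust region problem. The case of one additional ellipsoid is the CDT problem of \citet{cdt}.

For $k=0$, \citet{hk} gave the first algorithm whose running time is linear in the number $N$ of non-zero entries, namely $\tO(N/\sqrt{\eps})$ for a well-conditioned $M$. The logarithmic factors were reduced by \citet{hnkk}, \citet{wx} and \citet{cd}. The exponent of $\eps$ is optimal for methods based on matrix-vector products, already for eigenvalue problems \citep{ser,bhsw}. Linear time was later obtained for a single non-convex constraint \citep{jl,wkk}, and \citet{hnkk} allow side constraints under hypotheses that keep their relaxation tight. All of these results rely on the absence of a duality gap.

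With one more constraint a gap can appear \citep{az}, and even polynomial solvability is a deeper fact. It was established for fixed $k$ by \citet{bienstock}, building on \citet{barvinok} and \citet{gp}. Other algorithms for the CDT problem are due to \citet{snti} and \citet{cl}, and for linear and spherical constraints to \citet{hs} and \citet{bm}. These methods reach high accuracy, but their cost is a large power of $n$ however sparse the input is. We know of no earlier linear-time algorithm for the CDT problem.

\paragraph{Our contribution.}
We extend the theorem of Hazan and Koren to every fixed $k$, with no regularity or exactness hypothesis, and we determine the price of each constraint. Up to logarithmic factors, problem~\eqref{eq:problem} requires exactly $\eps^{-(k+1)/2}$ matrix-vector products. Thus the CDT problem is solvable in linear time, and it is provably harder than an eigenvalue computation. For linear and spherical constraints we show that the original running time suffices.

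The algorithm considers the points obtained by running Chebyshev iteration on the Lagrangian from a random subspace of dimension $k+2$. They form a polynomial family with only $2k+3$ parameters, which can be searched exhaustively. Random starts are the usual remedy for the ``hard case'' when $k=0$ \citep{cd}. What replaces duality here is Brouwer's theorem on the simplex of multipliers, used as in the excess demand lemma of \citet{gale}. For earlier uses of the topology of the multipliers in quadratic systems, see \citet{al}.

The lower bound hides a spike in one of $\eps^{-k/2}$ known subspaces, and shows that each subspace costs $\eps^{-1/2}$ products even if queries are shared. Its proof adapts the Wishart conditioning of \citet{bhsw} and the truncated second moment method for spiked models \citep{pwbm}.

\section{Setup and Statement of Results}

We fix $k$, and constants may depend on it. By rescaling we assume
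\[
\norm{A_i}_2 \le 1, \qquad \norm{b_i} \le 1, \qquad I \preceq M \preceq \kappa I ~,
\]
with $\kappa$ known. Let $N \ge n$ bound the number of non-zero entries of $M$ and the $A_i$, and let $\eps,\delta \in (0,1)$. Time is counted in exact operations on real numbers, and $\tO$ hides powers of $\log(n\kappa/\eps\delta)$. In this normalization the bound of \citet{hk} is $\tO(N\sqrt{\kappa/\eps})$.

Like them, we work with a feasibility problem:
\begin{align} \label{eq:feas}
q_i(x) \ge 0 \quad (i=0,\dots,k), \qquad \norm{x}_M^2 \le 1 ~.
\end{align}
An algorithm \emph{solves} \eqref{eq:feas} if it either correctly declares it infeasible or returns $x$ with
\begin{align} \label{eq:approx}
q_i(x) \ge -\eps \quad (i=0,\dots,k), \qquad \norm{x}_M^2 \le 1 ~.
\end{align}
Bisection on $c_0$ then yields a point whose objective value in \eqref{eq:problem} is at least the optimum minus $2\eps$, and which violates the $k$ further constraints by at most $\eps$. This is the notion of approximation used by \citet{bienstock}. Conversely, such an approximate maximizer solves \eqref{eq:feas}, with accuracy $2\eps$, after one evaluation of $q_0$.

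\begin{theorem} \label{thm:main}
For every fixed $k$ there is an algorithm that solves \eqref{eq:feas} with probability at least $1-\delta$. It uses $\tO(\eps^{-(k+1)/2})$ products of the $A_i$ with vectors, and runs in time
\[
\tO\big( N \sqrt{\kappa}\, \eps^{-(k+1)/2} + \eps^{-O(k+1)} \big) ~.
\]
\end{theorem}

\begin{theorem} \label{thm:lower}
Let $k \ge 1$, let $\eps$ be sufficiently small and let $n \ge \eps^{-2k-2}$. Any randomized algorithm that accesses $A_0$ through adaptive matrix-vector products, and solves \eqref{eq:feas} with probability at least $2/3$, needs $\Omega(\eps^{-(k+1)/2})$ products. This holds even if all other data are known, $M=I$, and the $k$ further constraints are ellipsoids of condition number at most~$3$.
\end{theorem}

The next theorem covers linear constraints, and also the insides and outsides of scaled and translated copies of the trust region. Its case $k=0$ is the bound of Hazan and Koren.

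\begin{theorem} \label{thm:linear}
If $A_1,\dots,A_k$ are scalar multiples of $M$, then \eqref{eq:feas} can be solved with probability at least $1-\delta$ in time $\tO(N\sqrt{\kappa/\eps})$.
\end{theorem}

The second term in Theorem~\ref{thm:main} is the cost of a search that never touches the matrices. It is dominated by the first once $N \ge \eps^{-O(k+1)}$, but we have not removed it for smaller inputs. We also make no claim about finite precision. Theorems~\ref{thm:main} and~\ref{thm:linear} are proved in Section~\ref{sec:algorithm}, using a lemma from Section~\ref{sec:exist}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{The Algorithm} \label{sec:algorithm}

Algorithm~\ref{alg:main} treats the case $M=I$, to which the general case is reduced in Section~\ref{sub:analysis}. We write the ball constraint as $q_{k+1}(x) = 1-\norm{x}^2 \ge 0$.

\begin{algorithm} \caption{$\texttt{MultiTrustRegion}\,(q_0,\dots,q_k,\eps,\delta)$} \label{alg:main}
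\begin{algorithmic}[1]
\STATE let $\eta = \eps/32$, $r = k+2$ and $t = \lceil C_k\, \eta^{-1/2} \log(n/\eta\delta) \rceil$, for a large constant $C_k$
\STATE draw $G \in \reals^{n\times r}$ with independent entries uniform in $[-1,1]$
\STATE expand $y(\lambda,z)$ of Eq.~\eqref{eq:y} and $Q_i(\lambda,z) = q_i(y(\lambda,z))$, $0 \le i \le k+1$, as polynomials
\STATE invoke \texttt{Search} on the system $Q_i + 9\eta \ge 0$ over the box $[0,1]^{k+1} \times [-2^t,2^t]^r$
\IF {\texttt{Search} returned a point $(\lambda,z)$}
\STATE let $y = y(\lambda,z)$ and \textbf{return} $x = y/\max\{1,\norm{y}\}$
\ELSE
\STATE \textbf{return} ``\texttt{infeasible}''
\ENDIF
\end{algorithmic}
\end{algorithm}

\paragraph{The candidates.}
Let $\Delta$ be the set of non-negative $\lambda = (\lambda_0,\dots,\lambda_k)$ with sum at most one, and put $\lambda_{k+1} = 1-\sum_{i\le k}\lambda_i$. The Lagrangian $\Lag_\lambda = \sum_{i=0}^{k+1} \lambda_i q_i$ equals $x\tr H_\lambda x + 2b_\lambda\tr x$ plus a constant, where
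\[
H_\lambda = Z_\lambda - I, \qquad Z_\lambda = \sum_{i=0}^k \lambda_i (A_i+I), \qquad b_\lambda = \sum_{i=0}^k \lambda_i b_i ~.
\]
For $\lambda \in \Delta$ we have $\norm{H_\lambda}_2 \le 1$ and $\norm{b_\lambda} \le 1$. With $T_t$ the Chebyshev polynomial of degree $t$, define the polynomials
\[
\psi(h) = T_t\Big(\frac{2h+1+\eta}{1-\eta}\Big) \Big/ T_t\Big(\frac{1+\eta}{1-\eta}\Big), \qquad \phi(h) = \frac{\psi(h)-1}{h} ~.
\]
On $[-1,-\eta]$ we have $|\psi| \le \gamma := 2e^{-2t\sqrt{\eta}}$. On $[-\eta,1]$ the function $\psi$ is positive and increasing, with $\psi(0)=1$. Hence $\phi \ge 0$ on $[-1,1]$. The candidates are the points
\begin{align} \label{eq:y}
y(\lambda,z) = \phi(H_\lambda)\, b_\lambda + \psi(H_\lambda)\, G z, \qquad z \in \reals^r ~.
\end{align}
Section~\ref{sec:exist} shows that one of them is nearly feasible.

\begin{lemma} \label{lem:exist}
If \eqref{eq:feas} is feasible, then with probability at least $1-\delta$ there are $\lambda \in \Delta$ and $z \in [-2^t,2^t]^r$ such that $q_i(y(\lambda,z)) \ge -9\eta$ for $i=0,\dots,k+1$.
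\end{lemma}

\paragraph{The search.}
\citet[Theorem 1.1]{renegar} shows that solvability of $s \ge 2$ real polynomial inequalities of degree at most $D$ in $\ell$ variables can be decided with $(sD)^{O(\ell)}$ operations. This gives the following procedure.

\begin{lemma} \label{lem:search}
Consider $O(k+1)$ polynomials of degree at most $D \ge 2$ in $O(k+1)$ variables, on a box. Suppose that $1/\eta$, the sides of the box and the gradients on it are bounded by $2^b$, where $b \ge 1$. In time $O(b\, D^{O(k+1)})$, \texttt{Search} either finds a point at which all the polynomials are at least $-\eta$, or correctly declares that they are nowhere all non-negative on the box.
\end{lemma}

\begin{proof}
Decide whether the box contains a solution. If it does, halve each side $O(b)$ times, always keeping a half that contains a solution, and return any point of the last box.
\end{proof}

\subsection{Analysis} \label{sub:analysis}

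\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $M=I$.

\paragraph{Running time.}
Let $\Gamma_0$ be the matrix $[b_0,\dots,b_k,G]$. For non-zero multi-indices $\alpha$ put $\Gamma_\alpha = \sum_{i:\,\alpha_i>0} (A_i+I)\Gamma_{\alpha-e_i}$, so that $Z_\lambda^j \Gamma_0 = \sum_{|\alpha|=j} \lambda^\alpha \Gamma_\alpha$. Computing all $\Gamma_\alpha$ with $|\alpha| \le t$ takes $O(t^{k+1})$ products. Since $\phi(H_\lambda)$ and $\psi(H_\lambda)$ are polynomials in $Z_\lambda$, this gives the $O(t^{k+1})$ coefficient vectors of $y(\lambda,z)$. As many products again give those of each $A_i\, y(\lambda,z)$.

Each $Q_i$ is then a constant plus a sum of $n$ products of two polynomials, which have degree at most $t$ in $\lambda$ and are affine in $z$. By the fast Fourier transform one such product costs $\tO(t^{k+1})$. So line~3 takes time $\tO(Nt^{k+1})$. The coefficients of $\phi$ and $\psi$ are bounded by $2^{O(t)}$, and hence so are the gradients of the $Q_i$ on the box. By Lemma~\ref{lem:search}, line~4 takes time $t^{O(k+1)}$.

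\paragraph{Correctness.}
By Lemma~\ref{lem:exist}, a feasible system is declared infeasible with probability at most $\delta$. If \texttt{Search} returns a point, then $q_i(y) \ge -10\eta$ for all $i \le k+1$. Thus $\norm{y} \le 1+5\eta$ and $\norm{x-y} \le 5\eta$, which gives $q_i(x) \ge -10\eta - 22\eta = -\eps$.

\paragraph{General ellipsoids.}
The function $s^{-1/2}$ is analytic and bounded by $\sqrt2$ inside the ellipse through $1/2$ with foci $1$ and $\kappa$. Its Chebyshev interpolants on $[1,\kappa]$ therefore converge geometrically, with ratio $1-\Omega(\kappa^{-1/2})$ \citep[Theorem 8.2]{trefethen}. This gives a polynomial $R$ in $M$, of degree $\tO(\sqrt{\kappa})$, with
\[
(1-\eps/8)\, M^{-1/2} \preceq R \preceq M^{-1/2} ~.
\]
Run the algorithm with accuracy $\eps/2$ on the functions $q_i(Rx')+\eps/2$. If $x$ satisfies \eqref{eq:feas}, then $x' = (1-\eps/8)R^{-1}x$ is feasible for the new system, because each $q_i$ is $4$-Lipschitz on the unit ball. If $x'$ is returned, then $Rx'$ satisfies \eqref{eq:approx}. A product with $RA_iR$ takes one product with $A_i$ and time $\tO(N\sqrt{\kappa})$.
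\end{proof}

For linear and spherical constraints there is a family of candidates of logarithmic degree. We use the step along an eigenvector of \citet{hnkk}, in the form given by \citet{cd}.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Since $\norm{RMR-I}_2 \le \eps/4$, the reduction above lets us assume $M=I$, after changing $\eps$ by a constant factor. Let $\eta$ be a small constant times $\eps$. Let $B$ be the span of $b_0,\dots,b_k$, let $P$ be the projection onto $B^\perp$, and let $\bar A$ be $PA_0P$ acting on $B^\perp$. If $B^\perp = \{0\}$, Lemma~\ref{lem:search} applies directly.

Otherwise, in time $\tO(N/\sqrt{\eta})$ the Lanczos method finds, with probability $1-\delta$, a unit vector $v \in B^\perp$ with $v\tr \bar A v \ge \lambda_{\max}(\bar A)-\eta$ \citep{kw}. Then $K = (v\tr \bar A v + 2\eta)I - \bar A$ satisfies $\eta I \preceq K \preceq 3I$ and $v\tr K v = 2\eta$. Put $S = \lceil \log_2(2/\eta^2) \rceil$. For $0 \le j \le S$ let $\nu_j = 2^j\eta$ and $K_j = \nu_j (K+(\nu_j-\eta)I)^{-1}$, so that $\norm{K_j}_2 \le 1$, and let
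\[
y_j(u,\theta,\alpha) = u + \alpha v + \frac{1}{\nu_j} \sum_{s=1}^S \theta^{s-1} K_j^s PA_0u \qquad (u \in B,~ 0 \le \theta \le \tfrac12,~ |\alpha| \le 2) ~.
\]

Suppose that $u+w\st$ is feasible, with $u \in B$ and $w\st \in B^\perp$. Replacing $w\st$ by any $w \in B^\perp$ of the same norm preserves $q_1,\dots,q_{k+1}$. It changes $q_0$ by $f(w)-f(w\st)$, where $f(w) = 2w\tr PA_0u - w\tr Kw$. The maximizer of $f$ over $\norm{w} \le \norm{w\st}$ is $\hat w = (K+\nu I)^{-1}PA_0u$ for some $\nu \in [0,\infty]$. The equation $\norm{\hat w+\alpha v} = \norm{w\st}$ has a root $\alpha \ge 0$ and a root $\alpha \le 0$, both in $[-2,2]$. Take one with $\alpha v\tr \nabla f(\hat w) \ge 0$. Then $f(\hat w+\alpha v) \ge f(w\st)-8\eta$.

Capping $\nu$ at $1/\eta$ moves $\hat w$ by at most $2\eta$. After capping, $\theta = 1-(\nu+\eta)/\nu_j$ lies in $[0,\frac12]$ for some $j$, and $(K+\nu I)^{-1} = \nu_j^{-1}\sum_{s \ge 1} \theta^{s-1}K_j^s$. Hence $y_j(u,\theta,\alpha)$ is within $O(\eta)$ of $u+\hat w+\alpha v$, and all the $q_i$ are at least $-O(\eta)$ there.

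This remains true if the vectors $K_j^sPA_0e$, for $e$ in an orthonormal basis of $B$, are computed to accuracy $\eta^2$. Conjugate gradients does so in time $\tO(N/\sqrt{\eta})$. The polynomials $q_i(y_j)$ have degree $O(S)$ in at most $k+3$ variables, so \texttt{Search} takes polylogarithmic time for each $j$. We rescale its output as in Algorithm~\ref{alg:main}.
\end{proof}

\section{Existence of a Good Candidate} \label{sec:exist}

In this section we prove Lemma~\ref{lem:exist}. We shall choose $z$ continuously in $\lambda$ so that the Lagrangian is nearly non-negative at $y(\lambda,z)$. The following form of the excess demand lemma explains why this is enough.

\begin{lemma} \label{lem:brouwer}
Let $f_0,\dots,f_{k+1}$ be continuous on $\Delta$, with $\sum_i \lambda_i f_i(\lambda) \ge 0$ for all $\lambda \in \Delta$. Then there is $\lambda \in \Delta$ with $f_i(\lambda) \ge 0$ for all $i$.
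\end{lemma}

\begin{proof}
Let $v_i = \max\{0,-f_i(\lambda)\}$ and $v = \sum_i v_i$. By Brouwer's theorem the map $\lambda_i \mapsto (\lambda_i+v_i)/(1+v)$ has a fixed point, at which $v_i = v\lambda_i$. If $v>0$ there, then $f_i(\lambda)<0$ whenever $\lambda_i>0$, contrary to the assumption.
\end{proof}

Fix a solution $x\st$ of \eqref{eq:feas}, and define
\[
g_\lambda = H_\lambda x\st + b_\lambda, \qquad w_\lambda = \bar\psi(H_\lambda)\, g_\lambda, \qquad \text{where } \bar\psi = \min\{\psi,1\} ~.
\]
These vectors have norm at most $2$ and do not depend on $G$.

\begin{lemma} \label{lem:ascent}
For all $\lambda \in \Delta$ and $z \in \reals^r$, the vectors $y = y(\lambda,z)$ and $e = Gz-x\st$ satisfy
\[
\Lag_\lambda(y) + \eta\norm{y-x\st}^2 \ge 2w_\lambda\tr e - \norm{w_\lambda}^2/\eta - 3\gamma^2\norm{e}^2 ~.
\]
\end{lemma}

\begin{proof}
We drop the index $\lambda$. Since $\psi(h) = 1+h\phi(h)$, the vector $d = y-x\st$ equals $\phi(H)g+\psi(H)e$. Since $\Lag(x\st) \ge 0$, we have $\Lag(y) \ge 2g\tr d + d\tr Hd$. In an eigenbasis of $H$ it thus suffices to prove, for a coordinate with eigenvalue $h$, that
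\begin{align} \label{eq:coord}
2gd + (h+\eta)d^2 \ge 2we - w^2/\eta - 3\gamma^2e^2 ~.
\end{align}
If $h \le 0$, then $w = \psi g$ and $2gd = 2\phi g^2+2we$. This proves \eqref{eq:coord} when $-\eta \le h \le 0$. When $h<-\eta$ we have $|h|\phi = 1-\psi \le 4/3$, and \eqref{eq:coord} follows from
\[
|h|d^2 \le \tfrac32|h|\phi^2g^2 + 3\psi^2e^2 \le 2\phi g^2 + 3\gamma^2e^2 ~.
\]
If $h>0$, then $\psi \ge 1$ and $w=g$, so $gd/\psi = \phi g^2/\psi + ge \ge we$. Therefore
\[
2gd \ge 2we + 2(1-1/\psi)gd \ge 2we - w^2/\eta - \eta d^2 ~. \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:sketch}
There is $\sigma = (\eta\delta/nt)^{O(k+1)}$ such that, with probability at least $1-\delta$, every $\lambda \in \Delta$ with $\norm{w_\lambda} \ge \eta$ has $\norm{G\tr w_\lambda} \ge \sigma$.
\end{lemma}

\begin{proof}
As $|\psi| \le 1$ on $[-1,0]$, Markov's polynomial inequality shows that $\bar\psi$ is $2t^2$-Lipschitz on $[-1,1]$. A Lipschitz function keeps its constant when applied to symmetric matrices in the Frobenius norm. So $\lambda \mapsto w_\lambda$ is $K$-Lipschitz with $K = O(t^2\sqrt n)$.

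Let $\sigma \le \eta/2$, and take a net of $\Delta$ with radius $\sigma/(K\sqrt{nr})$ and size $O((K\sqrt n/\sigma)^{k+1})$. Since $\norm{G}_2 \le \sqrt{nr}$, if the claim fails then some net point has $\norm{w_\lambda} \ge \eta/2$ and $\norm{G\tr w_\lambda} \le 2\sigma$. Such a $w_\lambda$ has an entry of magnitude at least $\eta/(2\sqrt n)$. Conditioning on the other rows of $G$ bounds the probability that $\norm{G\tr w_\lambda} \le 2\sigma$ by $(4\sigma\sqrt n/\eta)^{r}$. As $r=k+2$, the total failure probability is $O(\sigma(Kn/\eta)^{k+2})$, which is at most $\delta$ for $\sigma$ of the stated form.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Assume the event of Lemma~\ref{lem:sketch}. Let $\Lambda = 4/(\eta\sigma^2)$, and set $z_\lambda = \Lambda G\tr w_\lambda$ and $y_\lambda = y(\lambda,z_\lambda)$. Both $\norm{z_\lambda}$ and $\norm{Gz_\lambda-x\st}$ are at most $2\Lambda nr+1$. For large $C_k$ we have $3\gamma^2(2\Lambda nr+1)^2 \le \eta$, and in particular $\norm{z_\lambda} \le 1/\gamma \le 2^t$. The right side in Lemma~\ref{lem:ascent} is then at least
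\[
2\Lambda\norm{G\tr w_\lambda}^2 - 2\norm{w_\lambda} - \norm{w_\lambda}^2/\eta - \eta ~.
\]
If $\norm{w_\lambda} \le \eta$, this is at least $-4\eta$. Otherwise it is at least $8/\eta-4-4/\eta-\eta \ge 0$. In both cases $\Lag_\lambda(y_\lambda) \ge -6\eta-2\eta\norm{y_\lambda}^2$.

Lemma~\ref{lem:brouwer}, applied to $f_i(\lambda) = q_i(y_\lambda)+6\eta+2\eta\norm{y_\lambda}^2$, gives a $\lambda$ at which all $f_i$ are non-negative. For $i=k+1$ this says $\norm{y_\lambda}^2 \le (1+6\eta)/(1-2\eta) \le 3/2$. Hence $q_i(y_\lambda) \ge -9\eta$ for all $i$.
\end{proof}

\section{A Matching Lower Bound} \label{sec:lower}

We describe a testing problem, reduce it to \eqref{eq:feas}, and then prove that it is hard. The notation is independent of Sections~\ref{sec:algorithm} and~\ref{sec:exist}. Let $L$ be a large integer, let $o(1)$ refer to $L \to \infty$, and put
\[
J = L^k, \quad \beta = 10^{-4}, \quad \rho = (\beta/20)^2, \quad d = (JL)^3, \quad m = d/\rho, \quad p = m+m/L ~.
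\]
Write $\Wis(p,C)$ for the Wishart law of $\sum_{i=1}^p g_ig_i\tr$, with $g_i$ independent $N(0,C)$ vectors.

Given $J$ subspaces $E_j \subset \reals^m$ of dimension $d$, with orthogonal projections $P_j$, we define laws for an $m \times m$ matrix $W$. Under $\PP_0$, $W \sim \Wis(p,I)$. Under $\PP_j$, a unit vector $v \in E_j$ is drawn uniformly and $W \sim \Wis(p,(I-\beta vv\tr)^{-1})$. A \emph{tester} makes adaptive queries $x \mapsto W^{-1}x$. It should accept under every $\PP_j$ and reject under $\PP_0$.

\begin{theorem} \label{thm:test}
There is $c>0$ such that for all large $L$, and suitable subspaces $E_j$, no randomized tester with at most $cJL$ queries has error probability at most $0.34$ under all these laws.
\end{theorem}

We use the bound of \citet[Theorem II.13]{ds}: the singular values of an $a \times b$ standard Gaussian matrix, $a \ge b$, lie within $\sqrt b+s$ of $\sqrt a$, except with probability $2e^{-s^2/2}$. Let $\Sigma = W/m$. Taking $s = \sqrt m/(6L)$ and $s = \sqrt d$, and using that $(1-\beta)v\tr Wv$ is $\chi^2_p$ under $\PP_j$, we get with probability $1-o(1)$:
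\begin{align} \label{eq:typical}
\begin{array}{ll}
(6L)^{-2}I \preceq \Sigma \preceq 5I & \text{under each law,} \\
\norm{P_j\Sigma P_j}_2 \le 1+\beta/2 \text{ for all } j \quad & \text{under } \PP_0, \\
v\tr\Sigma v \ge 1+\beta & \text{under } \PP_j .
\end{array}
\end{align}

\subsection{The Reduction}

Index the subspaces by the points $j \in \Psi^k$, where $\Psi = \{s/(4kL) : s=1,\dots,L\}$. We build a system in which $k$ scalar variables select a point of this grid, and which is feasible only if the selected subspace contains the spike.

Let $\mathcal Y$ be the space of families $y = (y_j)$ with $y_j \in E_j \times \reals^m$. For a sequence $\pi \in \Psi^i$ with $0 \le i \le k$, let $y_\pi$ be the sum of the $y_j$ over all $j$ that begin with $\pi$. Write $y_\emptyset = (w,z)$ for the sum of all the $y_j$. Define commuting operators by $(S_iy)_j = j_iy_j$, and Euclidean norms by
\[
|y|_0^2 = \sum_\pi \norm{y_\pi}^2, \qquad |y|^2 = \sum_{\nu \in \mathbb Z_{\ge0}^k} (2k)^{\nu_1+\dots+\nu_k}\, |S^\nu y|_0^2 ~,
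\]
where $S^\nu = S_1^{\nu_1}\cdots S_k^{\nu_k}$. The series converges since $j_i \le 1/(4k)$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $|\cdot|$. Shifting $\nu$ shows that $|S_iy|^2 \le |y|^2/(2k)$. Let $y^{(j)}$ be $y$ with all components but $y_j$ set to zero. Summing geometric series gives $|y^{(j)}|^2 \le 2(k+1)\norm{y_j}^2$.

\begin{lemma} \label{lem:local}
Let $u \in \reals^k$, let $j$ be a grid point nearest to $u$, and let $V = \sum_i |(S_i-u_i)y|^2$. Then $|y-y^{(j)}|^2 = O(L^2V)$.
\end{lemma}

\begin{proof}
It suffices to prove this with $|\cdot|_0$ in place of $|\cdot|$ on both sides, since we may then apply it to each $S^\nu y$ and sum. If $\pi$ has length at least $i$, then $((S_i-u_i)y)_\pi = (\pi_i-u_i)y_\pi$.

If $\pi$ is not a prefix of $j$, then $(y-y^{(j)})_\pi = y_\pi$ and $|\pi_i-u_i| \ge 1/(8kL)$ for some $i$. So these $\pi$ contribute $O(L^2V)$ in total. If $\pi$ is one of the $k+1$ prefixes of $j$, then
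\[
(y-y^{(j)})_\pi = \sum_{i>|\pi|}\ \sum_{s \in \Psi\setminus\{j_i\}} y_{(j_1,\dots,j_{i-1},s)} ~.
\]
By Cauchy--Schwarz, each inner sum has squared norm at most $V\sum_{s \ne j_i}(s-u_i)^{-2} = O(L^2V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The variable is $x = (y,u) \in \mathcal Y \times \reals^k$. Put $\sigma = \sum_i|S_iy|^2 \le |y|^2/2$, and use orthonormal coordinates for the Euclidean norm $\norm{x}^2 = |y|^2-\sigma+\norm{u}^2$. Then $|y|^2 \le 2\norm{x}^2$ and $\sigma \le \norm{x}^2$. Define the quadratic functions
\begin{gather*}
s = 1-\norm{x}^2, \qquad f = \norm{u}^2-\sigma, \qquad r_i = \langle y,S_iy\rangle-u_i, \\
h = 2z\tr w - z\tr\Sigma^{-1}z - (1+\tfrac34\beta)\norm{w}^2 ~.
\end{gather*}
For a small constant $\theta>0$, the instance is
\[
q_0 = \frac{f}{16k} - \sum_{i=1}^k r_i - 3(2k+1)s + \frac{\theta h}{L^2}, \qquad q_i = \frac{f}{16k} + r_i + 3s \quad (1 \le i \le k) ~.
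\]
Only $A_0$ depends on $W$, and a product with $A_0$ takes one query. Assume \eqref{eq:typical}. Then all $A_i$ and $b_i$ have norm $O(1)$. For $i \ge 1$, the bounds $|f| \le \norm{x}^2$ and $|\langle y,S_iy\rangle| \le \sqrt2\norm{x}^2$ give $1.5I \preceq -A_i \preceq 4.5I$. As $q_i(0)>0$, these constraints are ellipsoids of the required kind.

\paragraph{Feasibility under $\PP_j$.}
Take $u=j$ and $y = y^{(j)}$, with $y_j$ proportional to $(v,\Sigma v)$ and $|y|=1$. Then $s$, $f$ and the $r_i$ vanish, and $h \ge 0$ by \eqref{eq:typical}. So \eqref{eq:feas} is feasible.

\paragraph{Infeasibility under $\PP_0$.}
Suppose that $x$ satisfies \eqref{eq:approx} with $\eps \le \theta/L^2$. Put $e = \eps+\theta L^{-2}\max\{h,0\}$ and $D = f/(16k)+e$. Then
\begin{align} \label{eq:sum}
0 \le \sum_{i=0}^k(q_i+\eps) = (k+1)\Big(\frac{f}{16k}-3s+\eps\Big)+\frac{\theta h}{L^2} \le (k+1)(D-3s) ~.
\end{align}
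Thus $0 \le 3s \le D$, and the non-negative numbers $q_i+\eps$ sum to at most $(k+1)D$. For $i \ge 1$ the number $q_i+\eps-r_i = D-e+3s+\eps$ lies in $[-e,2D]$. Hence $\norm{r} \le 4kD+ke$.

Expanding $V$ from Lemma~\ref{lem:local}, and using $|y|^2 = 1-s-f$, we obtain
\[
V + (1+\norm{u}^2)f + \norm{u}^2s = -2u\tr r \le 8kD+2ke ~.
\]
Substituting $f = 16k(D-e)$ gives $V+8kD \le 34ke$. So $V$, $D$, $s$ and $|f|$ are all $O(e)$. Next,
\begin{align} \label{eq:h}
h = w\tr\Sigma w - (1+\tfrac34\beta)\norm{w}^2 - (z-\Sigma w)\tr\Sigma^{-1}(z-\Sigma w) ~.
\end{align}
This shows $h \le 5|y|^2 \le 10$, so $e \le 11\theta/L^2$ and $|y|^2 \ge 1/2$. By Lemma~\ref{lem:local}, $|y-y^{(j)}| = O(\sqrt\theta)$ for some $j$. For small $\theta$ it follows that $\norm{y_j} = \Omega(1)$ and $\norm{(w,z)-y_j} = O(\sqrt\theta)$. In particular $\norm{(w,z)} = \Omega(1)$, and $w$ is within $O(\sqrt\theta)$ of $E_j$. Now \eqref{eq:typical} and \eqref{eq:h} give
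\[
h \le -\tfrac{\beta}{4}\norm{w}^2 - \tfrac15\norm{z-\Sigma w}^2 + O(\sqrt\theta) \le -c_1
\]
for a constant $c_1>0$, once $\theta$ is small enough. But then $e=\eps$ and $D \le 5\eps$, so \eqref{eq:sum} yields $c_1\theta/L^2 \le 5(k+1)\eps$. Therefore \eqref{eq:approx} has no solution if $\eps \le c_2/L^2$, for a constant $c_2>0$.

\paragraph{Conclusion.}
Divide the $q_i$ by a constant to normalize them, and choose $L = \Theta(\eps^{-1/2})$ accordingly. The dimension is $J(d+m)+k = O(L^{4k+3})$, which is at most $\eps^{-2k-2}$ for small $\eps$. For larger $n$, add coordinates $x'$ and subtract $3\norm{x'}^2$ from each $q_i$ before normalizing. This does not affect the solvability of \eqref{eq:feas} or \eqref{eq:approx}.

An algorithm for \eqref{eq:feas} now gives a tester, which accepts when a vector is returned and errs with probability at most $1/3+o(1)$. By Theorem~\ref{thm:test} it needs more than $cL^{k+1} = \Omega(\eps^{-(k+1)/2})$ products.
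\end{proof}

\subsection{Hardness of Testing}

We need two lemmas. The first supplies a robust, real version of the subspace designs of \citet{gx}.

\begin{lemma} \label{lem:design}
There is a constant $c_0>0$ such that, for large $L$, the $E_j$ can be chosen as follows. Every orthogonal projection $P$ of rank at most $c_0J$ satisfies $\norm{P_jP}_2^2 \le 100\rho$ for all but at most $J/100$ indices $j$.
\end{lemma}

\begin{proof}
Let $E_j$ be the range of an $m \times d$ matrix $U_j$, all entries being independent $N(0,1/m)$. With probability $1-o(1)$, all singular values of all the $U_j$ lie in $[1/2,2]$. Let $r = \lfloor c_0J \rfloor \le d$. The $m \times r$ matrices with orthonormal columns have a $\sqrt\rho$-net, in the spectral norm, of size at most $(3/\sqrt\rho)^{mr}$.

For a fixed $Q$ in the net, the events $\norm{U_j\tr Q}_2 > 3\sqrt\rho$ are independent, each with probability at most $2e^{-d/2}$. More than $J/100$ of them occur with probability at most $4^Je^{-dJ/200}$. For $c_0 = \rho/(400\log(3/\sqrt\rho))$, a union bound over the net leaves failure probability $o(1)$. Outside these failure events, every $Q$ with $r$ orthonormal columns has $\norm{P_jQ}_2 \le 2\norm{U_j\tr Q}_2 \le 2(3\sqrt\rho+2\sqrt\rho)$ for all but at most $J/100$ indices.
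\end{proof}

The second lemma shows that one query uncovers only a $1/L$ fraction of a typical eigenvalue of $W$. Consider a deterministic tester, with queries $x_s$ and answers $y_s = W^{-1}x_s$. We may assume that each $x_s$ is a unit vector orthogonal to all earlier answers. Indeed, this can be arranged by subtracting a combination of earlier queries and rescaling, and a query that becomes zero can be replaced by another. By symmetry of $W$ we then have $x_i\tr y_s = 0$ for all $i \ne s$. Put
\[
\xi_s = 1/(x_s\tr y_s), \qquad W_s = \sum_{i \le s}\xi_ix_ix_i\tr ~,
\]
and let $\Pi_s$ be the projection onto the orthogonal complement of $y_1,\dots,y_s$.

\begin{lemma} \label{lem:posterior}
Under $\PP_0$, for $1 \le s<m$, the variable $\xi_s$ is $\chi^2_{p-m+2s-1}$. Given the first $s$ answers, $W-W_s \sim \Wis(p+s,\Pi_s)$.
\end{lemma}

\begin{proof}
For $s=1$, rotate so that $x_1 = e_1$. Write $W = \xi e_1e_1\tr+UW'U\tr$, where $W'$ is the lower right block of order $m-1$ and $U\tr = [\,a,\ I\,]$ for a vector $a$. By \citet[Theorem 3.2.10]{muirhead}, $\xi \sim \chi^2_{p-m+1}$ is independent of $(W',a)$, we have $W' \sim \Wis(p,I)$, and $a \sim N(0,W'^{-1})$ given $W'$. The answer is $y_1 = (1,-a)/\xi$, so $\xi_1=\xi$. Given $y_1$, the density of $W'$ is proportional to
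\[
(\det W')^{(p-m+1)/2}\exp\big(-\tfrac12\trace\, W'(I+aa\tr)\big) ~.
\]
This is the law $\Wis(p+1,(U\tr U)^{-1})$. Since $U(U\tr U)^{-1}U\tr = \Pi_1$, the case $s=1$ follows.

For the induction step, $W_sy_{s+1}=0$ gives $(W-W_s)\Pi_sy_{s+1} = x_{s+1}$. The vector $\Pi_sy_{s+1}$ determines $y_{s+1}$, through the equations $x_i\tr y_{s+1}=0$ for $i \le s$. So the next query is equivalent to a first query to the inverse of $W-W_s$ on the range of $\Pi_s$. We apply the case $s=1$ with $m-s$ and $p+s$ in place of $m$ and $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $c = c_0\rho/2$, and consider first a deterministic tester with exactly $t = \lfloor cJL \rfloor \ge 1$ queries. By Lemma~\ref{lem:posterior}, under $\PP_0$ all $\xi_s$ are at most $2m/L$ with probability $1-o(1)$.

Under $\PP_j$, condition on $v$ and let $C = (I-\beta vv\tr)^{-1}$. Then $C^{-1/2}WC^{-1/2}$ has law $\PP_0$, and its inverse maps $C^{-1/2}x_s$ to $C^{1/2}y_s$. Applying the lemma to these queries, whose squared norms are at least $1-\beta$, shows that all $\xi_s$ are at most $3m/L \le d$ with probability $1-o(1)$.

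\paragraph{Most subspaces are not explored.}
Under $\PP_0$, with probability $1-o(1)$ the matrix $W_t/m$ has trace at most $2t/L$, and $W_t/m \preceq \Sigma \preceq 5I$. Then $W_t/m \preceq \rho I+5P$ for a projection $P$ of rank at most $2t/(L\rho) \le c_0J$. By Lemma~\ref{lem:design}, $\norm{P_jW_tP_j}_2 \le 501d$ for all but at most $J/100$ indices.

Let $\mathcal A_j$ be the event that the tester accepts or $\norm{P_jW_tP_j}_2 > 501d$. We have shown that
\begin{align} \label{eq:avg}
\frac1J\sum_j\PP_0(\mathcal A_j) \le \PP_0(\text{accept})+0.01+o(1) ~.
\end{align}
Now fix $j$. Let $\tau$ be the first $s \le t$ with $\norm{P_jW_sP_j}_2 > 501d$, or $t$ if there is none, and write $\Pi = \Pi_\tau$. The first $\tau$ answers determine $\mathcal A_j$. They also determine the event $\mathcal G = \{\norm{P_jW_\tau P_j}_2 \le 502d\}$, and $\PP_j(\mathcal G) = 1-o(1)$ by the bound on the $\xi_s$.

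\paragraph{The likelihood ratio.}
For $0 \preceq \Theta \prec I$, the law $\Wis(p,(I-\Theta)^{-1})$ has density $\det(I-\Theta)^{p/2}e^{\trace(\Theta W)/2}$ relative to $\PP_0$. By Lemma~\ref{lem:posterior}, the conditional expectation of this density given the first $\tau$ answers is
\[
Z(\Theta) = \det(I-\Theta)^{p/2}\; e^{\trace(\Theta W_\tau)/2}\; \det(I-\Pi\Theta\Pi)^{-(p+\tau)/2} ~.
\]
In particular $\EE_0Z(\Theta)=1$. The likelihood ratio of $\PP_j$ on these answers is $\EE_vZ(\beta vv\tr)$, where $\EE_v$ averages over unit vectors of $E_j$ with the answers held fixed. Let $\alpha = 64t/d$. Write this ratio as $Z_1+Z_2$, where $Z_1$ collects the $v$ with $\norm{v-\Pi v}^2 \le \alpha$.

To bound $Z_2$, let $R$ project onto the span of the $P_jx_s$ and $P_jy_s$ with $s \le \tau$. For $v \in E_j$, the vector $v-Rv$ is orthogonal to these $x_s$ and $y_s$. So $\norm{v-\Pi v} \le \norm{Rv}$, and on $\mathcal G$ we have $v\tr W_\tau v \le 502d\norm{Rv}^2$. It follows that on $\mathcal G$,
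\[
Z(\beta vv\tr) \le (1-\beta)^{-t/2}e^{\beta v\tr W_\tau v/2} \le (1-\beta)^{-t/2}e^{d\norm{Rv}^2/8} ~.
\]
Comparing $\sqrt d\,v$ with a standard Gaussian vector by Jensen's inequality gives $\EE_ve^{d\norm{Rv}^2/4} \le 2^{\mathrm{rank}(R)/2} \le 2^t$. Hence on $\mathcal G$ we have $Z_2 \le (1-\beta)^{-t/2}e^{-d\alpha/8}\,2^t \le e^{-7}$.

To bound $Z_1$, take two vectors $v,v'$ that contribute to it, and let $\Theta = \beta vv\tr+\beta v'v'^{\top}$. Evaluating the $2\times2$ determinants gives
\[
\frac{Z(\beta vv\tr)\,Z(\beta v'v'^{\top})}{Z(\Theta)} = \frac{(1-b^2)^{(p+\tau)/2}}{(1-a^2)^{p/2}} ~,
\]
where
\[
a = \frac{\beta v\tr v'}{1-\beta}, \qquad b = \frac{\beta v\tr\Pi v'}{\sqrt{(1-\beta\norm{\Pi v}^2)(1-\beta\norm{\Pi v'}^2)}} ~.
\]
The two numerators differ by at most $\beta\alpha$, as do the two denominators, so $|a-b| \le \alpha$. Also $|a| \le |v\tr v'|/3$ and $a^2-b^2 \le 2|a||a-b|$. Hence the quotient is at most $e^{p\alpha|v\tr v'|}$, a bound that does not depend on the answers. Therefore
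\[
\EE_0Z_1^2 \le \EE_{v,v'}\big[e^{p\alpha|v\tr v'|}\,\EE_0Z(\Theta)\big] = \EE_{v,v'}\,e^{p\alpha|v\tr v'|} = 1+o(1) ~.
\]
The last step holds because $p\alpha = O(t) = o(\sqrt d)$ and $\sqrt d\,v\tr v'$ is sub-Gaussian.

\paragraph{Conclusion.}
By Cauchy--Schwarz,
\[
\PP_j(\text{accept}) \le \PP_j(\mathcal G^c)+\EE_0\big[(Z_1+Z_2)\mathbf 1_{\mathcal A_j\cap\mathcal G}\big] \le \sqrt{\PP_0(\mathcal A_j)}+e^{-7}+o(1) ~.
\]
The error terms are uniform over testers. We average over $j$ and over the random seed of the tester, using \eqref{eq:avg} and the concavity of the square root. If $\PP_0(\text{accept}) \le 0.34$, then some $j$ has $\PP_j(\text{accept}) \le \sqrt{0.35}+e^{-7}+o(1) < 0.6$. The error probability under that $\PP_j$ exceeds $0.34$.
\end{proof}

\end{document}
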